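\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\KL}{KL}

\title{\bf Exact Selective Inference for Sparse Multitask Regression and Its Computational Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Multi-task regression with shared sparsity selects predictors for several responses at once. Panigrahi, Stewart, Sripada and Levina derived a selection-adjusted likelihood for this problem by conditioning on much more than the selected model, and used it to form approximate confidence intervals. We give a closed-form likelihood and an exact pivot that require only the ability to rerun the selection algorithm. For any number of reruns, the resulting interval has exactly its nominal conditional coverage and is never longer than the splitting interval. With polynomially many reruns, its power comes arbitrarily close to that of the best test based on any regular convex refinement of the selection event. The refinement need not be known, and no mixing assumption is made. With more reruns, the power tends to the optimum given the selected model. We show that this last optimum cannot be approached in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$, even with four tasks, nearly orthonormal designs and isotropic randomization.

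\section{Introduction}

Studies of cognition often record several test scores for each subject, together with a large number of features from brain imaging. Whether the scores depend on the same features is a scientific question in its own right, and multi-task learning (MTL) with shared sparsity is a natural way to examine it. Because the features are chosen from the data, confidence intervals for their effects must account for selection.

\citet{PSSL}, henceforth PSSL, gave the first method for this purpose. They select a model by a randomized, iteratively reweighted LASSO. Their Theorem 3.2 gives a likelihood conditional on the supports, the signs, the inactive subgradients and the total magnitude of each active predictor. Their Theorem 3.3 approximates its normalizing integral and yields Wald intervals. No coverage bound is proved, and conditioning on less is set aside as impractical.

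One would like exact coverage and optimal power given only the selected model, at polynomial cost. In this paper we determine how much of that is possible.

\subsection{Contributions to Multi-Task Inference}

Like PSSL, we assume Gaussian errors with known variances. We do not assume that the selected model is correct.

\begin{enumerate}
\item \emph{Exact inference at any computational budget.} Theorem~\ref{thm:exact} gives a likelihood whose normalizer is a finite sum, together with exact estimating equations and an exact pivot. The interval is never longer than the splitting interval.
\item \emph{Power without a mixing assumption.} Theorem~\ref{thm:power} shows that the power converges, at an explicit rate, to the optimum given the supports. It also shows that a polynomial budget suffices to compete with all regular convex refinements at once, even when the selection event is disconnected and exponentially rare.
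\item \emph{The full goal is unattainable.} Theorem~\ref{thm:hard} shows that it is NP-hard to obtain even slightly more than trivial power in problems where the optimal test has power near one.
\end{enumerate}

We also show that the polyhedral description behind Theorem 3.2 of PSSL can fail, because their algorithm need not return a given stationary point. Our method does not use that description.

\subsection{Relation to Earlier Work on Selective Inference}

The conditional approach was developed by \citet{FST}, \citet{Lee} and \citet{TT}; see \citet{NPW} for a review. For the randomized LASSO, \citet{PT} proposed approximate maximum likelihood inference. \citet{PFT} obtained an exact pivot by conditioning until only a line segment remains, and they report a loss of power from doing so. \citet{Liu} evaluates polyhedral pivots by quasi-Monte Carlo, and \citet{KSNT} automate the calculation of selection events along a line.

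When the event has no tractable description, the selection algorithm can be rerun on simulated data. The reruns may be used to learn the selection probability \citep{MTT}, to learn a transport map \citep{LP}, or to drive a Markov chain for the selective distribution \citep{HL}. The last proposal is the closest to ours computationally. When a learned or simulated law is substituted for the true one, coverage depends on the quality of that approximation. We instead condition on the simulation output, so the budget affects only power.

Several ingredients are borrowed. Placing the observation at a random position in a reversible chain is the serial method of \citet{BC}, reviewed by \citet{Howes}. \citet{Harrison} showed that including the observation makes importance-weighted $p$-values valid. Our Gaussian decomposition is that of \citet{RY} and \citet{Leiner}. The comparison of length with splitting is due to \citet{KL} for truncated Gaussian laws; see also \citet{RY}. We extend it to the finite mixtures that arise here. The power analysis adapts the spectral method of \citet{Lezaud} and \citet{Wu}. It also draws on the idea of using a chain before it mixes \citep{LMRRW} and on analyses of the proximal sampler \citep{CCSW,KVZ}. We are not aware of earlier counterparts to Theorems~\ref{thm:power}(b) and~\ref{thm:hard}.

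Section~\ref{sec:select} describes the selection procedure. Section~\ref{sec:exact} develops exact inference, and Section~\ref{sec:hard} states the computational limit. Section~\ref{sec:disc} concludes. All proofs are in the Appendix.

\section{Joint Model Selection with Shared Sparsity}\label{sec:select}

\subsection{The Selection Procedure}

For $k\in[K]$, let $y^{(k)}\sim N(\mu^{(k)},\sigma_k^2I)$ have a fixed design $X^{(k)}$ with $p$ columns, and let $\omega^{(k)}\sim N(0,\Omega^{(k)})$ with $\Omega^{(k)}$ positive definite. All these vectors are independent. Stack them as $Y\sim N(\mu,\Sigma)$ and $W\sim N(0,\Omega)$, and let $X$ be the block diagonal design. Put
\[
T=X'Y+W\in\R^d,\qquad d=Kp .
\]
Algorithm~\ref{alg:select} is the procedure of PSSL, with ridge parameter $\epsilon\ge0$, written in terms of $T$.

\begin{algorithm}[h]
\caption{Selection by Reweighted LASSO}\label{alg:select}
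\begin{algorithmic}[1]
\State Set $\Lambda_j=\lambda$ for $j\in[p]$.
\Repeat
\State Let $\Theta$ minimize $\frac12\Theta'(X'X+\epsilon I)\Theta-T'\Theta+\sum_{j,k}\Lambda_j|\Theta_j^{(k)}|$.
\State Set $\Gamma_j=\sum_k|\Theta_j^{(k)}|$ and $\Lambda_j=\min\{\lambda_0,\lambda\Gamma_j^{-1/2}\}$.
\Until{convergence}
\State Return the supports $\widehat E$ and signs $\widehat S$ of $\Theta$.
\end{algorithmic}
\end{algorithm}

Having observed $\widehat E=E$, with $X_E$ of full column rank, we seek inference for the best linear coefficients $\beta_E=X_E^\dagger\mu$.

\subsection{Two Limitations of the Refined Conditioning Event}

PSSL condition on $\widehat E$, $\widehat S$, the totals $\Gamma_j$ and the inactive subgradients. They then let the magnitudes $|\Theta_j^{(k)}|$ range over all positive values with the given totals. Each such choice is a stationary point for the corresponding $T$, but it need not be the output of the algorithm.

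\begin{proposition}\label{prop:counter}
Let $K=2$, $p=1$, $\lambda=9\le\lambda_0$, $\sigma_k=\Omega^{(k)}=1$ and $\|X^{(k)}\|^2=1-\epsilon>0$. Given that both coefficients are positive with total $\Gamma\in[8,10]$, the possible values of $V=\Theta^{(1)}$ form the set
\[
\{v\in(0,\Gamma):\max(v,\Gamma-v)>10-9/\sqrt\Gamma\}.
\]
For $\Gamma=9$ this is $(0,2)\cup(7,9)$. The conditional likelihood is not proportional to the one obtained from the interval $(0,\Gamma)$ in Theorem 3.2 of PSSL.
\end{proposition}

Conditioning on the totals also has a cost that persists when the signals are strong.

\begin{proposition}\label{prop:cost}
Suppose $X'X=I$, $\Sigma=\sigma^2I$ and $\Omega=v^2\sigma^2I$. If predictor $j$ is active in $d_j$ tasks, then for all data the variance assigned to each of its coefficients by Theorem 3.3 of PSSL is at least $\sigma^2\{1+1/(d_jv^2)\}$.
\end{proposition}

With their choice $v=0.7$ and with $d_j=2$, the interval is at least $1.42$ times as long as the unadjusted one, even when selection is almost deterministic.

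\section{Exact Inference After MTL}\label{sec:exact}

In this section we use only that $\{\widehat E=E\}=\{T\in\mathcal A\}$ for a Borel set $\mathcal A$ of positive measure. The results therefore cover any stopping rule based on the iterates, the global minimizer of the MTL objective, and the single-task LASSO.

\subsection{A Preliminary Reduction}

Let the target be $\theta=\eta'\mu\in\R^q$, where $\eta$ may depend on $E$ and $\eta'\Sigma\eta=I_q$. This covers a single entry of $\beta_E$ in units of its unadjusted standard error. It also covers all of $\beta_E$ after an invertible linear transformation. Define
\begin{gather*}
x=\eta'Y,\qquad Y_\perp=Y-\Sigma\eta x,\qquad c=X'\Sigma\eta,\\
a=(\Omega+cc')^{-1/2}c,\qquad b=(I+c'\Omega^{-1}c)^{-1/2},\\
Z=(\Omega+cc')^{-1/2}(T-X'Y_\perp),\qquad R=b(x-c'\Omega^{-1}W),
\end{gather*}
and $A=(\Omega+cc')^{-1/2}(\mathcal A-X'Y_\perp)$. Deciding whether a point lies in $A$ takes one run of Algorithm~\ref{alg:select}.

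We remove the nuisance parameters by conditioning on $Y_\perp$, as in \citet{FST}. The symbols $\Prob_\theta$ and $\E_\theta$ are conditional on $\widehat E=E$ and $Y_\perp$. Let $\pi_\theta$ be the $N(a\theta,I_d)$ probability of $A$, and let $\nu_\theta$ be that Gaussian law conditioned on $A$.

\begin{lemma}\label{lem:reduce}
Under $\Prob_\theta$, the variables $Z\sim\nu_\theta$ and $R\sim N(b\theta,I_q)$ are independent, and $x=a'Z+bR$.
\end{lemma}

Fix a one-sided level $\alpha\in(0,1/2)$. For $q=1$, the \emph{splitting interval} is $(R\pm z_{1-\alpha})/b$. It discards all the information in $Z$.

\subsection{A Closed-Form Likelihood and Pivot}

Algorithm~\ref{alg:path} hides $Z$ among other points that select the same model. Its inputs are a budget $N\ge1$, a step size $h\in(0,1]$ and a reference value $\theta_0$. These may depend on the data only through $E$ and $Y_\perp$.

One \emph{move} from $z\in A$ is defined as follows. Choose $u=h$ or $u=1$ with equal probability, and make the Crank--Nicolson proposal \citep{CRSW}
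\begin{equation}\label{eq:move}
\widetilde z=a\theta_0+(1-u)(z-a\theta_0)+\sqrt{u(2-u)}\,G,\qquad G\sim N(0,I_d).
\end{equation}
Go to $\widetilde z$ if $\widetilde z\in A$, and otherwise stay at $z$.

\begin{algorithm}[h]
\caption{Generating a Path of Equivalent Selections}\label{alg:path}
\begin{algorithmic}[1]
\State Draw $J$ uniformly from $[N]$ and set $Z_J=Z$.
\State For $i=J+1,\dots,N$, obtain $Z_i$ by one move from $Z_{i-1}$.
\State For $i=J-1,\dots,1$, obtain $Z_i$ by one move from $Z_{i+1}$.
\State Return $\bZ=(Z_1,\dots,Z_N)$ and $\xi_i=a'Z_i$ for $i\in[N]$.
\end{algorithmic}
\end{algorithm}

Define the weights
\[
w_i(\theta)=\frac{\exp\{(\theta-\theta_0)'\xi_i\}}{\sum_{l=1}^N\exp\{(\theta-\theta_0)'\xi_l\}} .
\]

\begin{theorem}\label{thm:exact}
The following hold for every $N$, $h$, $\theta_0$ and $\mu$, conditional on $\widehat E=E$, $Y_\perp$ and $\bZ$.
\begin{enumerate}
\item[(a)] Up to a constant, the log-likelihood is
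\[
\ell(\theta)=\theta'x-\tfrac12\theta'b^2\theta-\log\sum_{i=1}^N\exp\{(\theta-\theta_0)'\xi_i\}.
\]
With $\bar\xi(\theta)=\sum_iw_i(\theta)\xi_i$, the MLE is the unique solution of $x=b^2\theta+\bar\xi(\theta)$. The Fisher information is $b^2+\sum_iw_i(\xi_i-\bar\xi)(\xi_i-\bar\xi)'$.
\item[(b)] For $q=1$, the function
\[
F(\theta)=\sum_{i=1}^Nw_i(\theta)\,\Phi\Big(\frac{x-\xi_i-b^2\theta}{b}\Big)
\]
decreases strictly from one to zero, and it is uniformly distributed at the true $\theta$. Define $L$ and $U$ by $F(L)=1-\alpha$ and $F(U)=\alpha$. Each of the events $\{L>\theta\}$ and $\{U<\theta\}$ has probability exactly $\alpha$.
\item[(c)] For $q=1$ and all data, $U-L\le2z_{1-\alpha}/b$.
\item[(d)] For $q=1$ and every $\theta_1$, the test that rejects when $L>\theta_1$ is uniformly most powerful at level $\alpha$ for $\theta=\theta_1$ against $\theta>\theta_1$. The analogous statement holds for $U$.
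\end{enumerate}
\end{theorem}

Averaging over $Y_\perp$ and $\bZ$ shows that $[L,U]$ has coverage exactly $1-2\alpha$ given $\widehat E=E$. For $N=1$ it is the splitting interval. We next show what a larger budget gains.

\subsection{Power Relative to Other Conditioning Events}

Take $q=1$ and test the reference value $\theta_0$ against $\theta>\theta_0$; the other direction is symmetric. For a sub-$\sigma$-field $\cG$ of $\sigma(Z)$, let
\[
\Pow(\cG)=\sup\{\E_\theta\psi(Z,R):0\le\psi\le1,\ \E_{\theta_0}[\psi\mid\cG]\le\alpha\}.
\]
This is the best power available, with unlimited computation, to a method that also conditions on $\cG$. Write $\Pow^*$ for its value when $\cG$ is trivial.

A \emph{convex refinement} is a measurable partition of $A$ into convex cells, of any dimensions, with the following property. Given its cell $C$, the variable $Z$ has density proportional to $\exp(-\|z-a\theta\|^2/2)$ on $C$, with respect to Lebesgue measure on the affine hull of $C$. We identify the partition with its $\sigma$-field.

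For the LASSO, examples are given by the sign patterns of \citet{Lee}, the subgradient slices of \citet{PT} and the segments of \citet{PFT}. The polytopes of PSSL are another example whenever their description of the event is correct.

Call a cell $C$ \emph{$(r,D)$-regular} if it has a point $z_C$, chosen measurably, such that
\[
\|z_C-a\theta_0\|+|\theta-\theta_0|\le D
\quad\text{and}\quad
\operatorname{conv}\big(C\cup\{z:\|z-z_C\|\le r\}\big)\subseteq A .
\]
The second condition holds if $C$ contains the ball. If $A$ is convex, it suffices that $A$ contains the ball. It also holds if $C$ is at distance more than $r$ from the complement of $A$.

\begin{theorem}\label{thm:power}
Let $\delta\in(0,1)$ and $\kappa=\KL(\nu_\theta\|\nu_{\theta_0})$. Then $\kappa\le(\theta-\theta_0)^2+2\log(1/\pi_\theta)$, and the following hold.
\begin{enumerate}
\item[(a)] If $N\ge8(1+\kappa)/(\alpha^2\delta^2\pi_{\theta_0})$, then for every $h$,
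\[
\Prob_\theta(L>\theta_0)\ge\Pow^*-\delta .
\]
\item[(b)] Let $0<r\le1$ and $D>0$, and suppose that
\[
h\le\frac1{768d^2}\Big(\frac{\delta r}{d+D^2}\Big)^4,\qquad
N\ge\frac{32(1+\kappa)}{\alpha^2\delta^2h}.
\]
Then, for every convex refinement $\cG$,
\[
\Prob_\theta(L>\theta_0)\ge\Pow(\cG)-\Prob_\theta\{\text{the cell of $Z$ is not $(r,D)$-regular}\}-5\delta .
\]
\end{enumerate}
\end{theorem}

The budget required in (b) is polynomial in $d$, $D$, $1/r$, $1/\alpha$, $1/\delta$ and $\log(1/\pi_\theta)$. It does not depend on the number of cells. If the event is itself convex, as for the LASSO given its signs, we may take a single cell. Exact coverage and nearly optimal power are then attained together with polynomially many reruns, so the loss of power reported by \citet{PFT} is not inherent in exactness.

Part (a) removes the cost found in Proposition~\ref{prop:cost}. Suppose that $\pi_\theta,\pi_{\theta_0}\ge1-\delta$. The test $(1-\delta)1\{x>\theta_0+z_{1-\alpha}\}$ shows that $\Pow^*\ge\Phi(\theta-\theta_0-z_{1-\alpha})-2\delta$. We thus come within $3\delta$ of the unadjusted power, with a budget free of the dimension.

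To obtain these gains at all parameter values, run Algorithm~\ref{alg:path} for each reference value $g$ in a finite grid of spacing $\Delta$, obtaining $[L_g,U_g]$. Let $\lceil t\rceil$ and $\lfloor t\rfloor$ be the nearest grid points at or above and at or below $t$. If there is none, use the nearest end of the grid. Set
\[
\mathcal C=\{t:L_{\lceil t\rceil}\le t\le U_{\lfloor t\rfloor}\}.
\]

\begin{corollary}\label{cor:set}
The set $\mathcal C$ is a finite union of bounded intervals and has conditional coverage at least $1-2\alpha$. Suppose that the grid covers $[\theta-w,\theta+w]$, and that Theorem~\ref{thm:power} bounds the loss of power relative to $\cG$ by $e$ at each grid point in this range. Let $[L^*,U^*]$ be any interval whose two error probabilities given $\cG$ are at most $\alpha$ at every parameter value. Then the Lebesgue measure of $\mathcal C$ satisfies
\[
\E_\theta|\mathcal C|\le\E_\theta(\theta-L^*)_++\E_\theta(U^*-\theta)_++2\Delta+2we+2\int_w^\infty\Phi(z_{1-\alpha}-bs)\,ds .
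\]
\end{corollary}

\section{Hardness of Optimal Inference After MTL}\label{sec:hard}

The factor $1/\pi_{\theta_0}$ in Theorem~\ref{thm:power}(a) can be exponentially large. One might hope to avoid it by using the structure of Algorithm~\ref{alg:select}. We show that this is not possible in general.

A \emph{polynomial-time test} is a randomized algorithm that receives the design, tuning parameters, target coefficient and null value as rational inputs. It may read binary digits of $Y$ and $W$, and it stops in time polynomial in the length of the rational inputs. The \emph{optimal test} is the most powerful level-$\alpha$ test given the selection event and $Y_\perp$. In the next theorem, level and power are conditional on the selection event and averaged over $Y_\perp$.

\begin{theorem}\label{thm:hard}
Fix $\alpha\in(0,1/2)$ and $0<\delta<(1-\alpha)/2$. Let the selection event be either $\{\widehat E=E\}$ or $\{\widehat E=E,\widehat S=S\}$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time one-sided test for an entry of $\beta_E$ has both of the following properties:
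\begin{enumerate}
\item[(i)] its level is always at most $\alpha$;
\item[(ii)] its power is at least $\alpha+\delta$ whenever the optimal test has power at least $1-\delta$.
\end{enumerate}
This remains true when $K=4$, $\Sigma=I$, $\Omega=I$, $\epsilon=0$, $\lambda_0=\lambda$, the selected model is correct, and $\|X'X-I\|_{\rm op}\to0$ as $p\to\infty$. It also holds if Algorithm~\ref{alg:select} stops at any point after two reweighted fits.
\end{theorem}

PSSL found conditioning on supports and signs impractical because of a complicated Jacobian. Theorem~\ref{thm:hard} shows that no other calculation can remove the difficulty in the worst case. It also separates MTL from the LASSO, for which the corresponding event is convex and Theorem~\ref{thm:power}(b) applies.

The reason is the sharing between tasks. A predictor that enters in one task has its penalty reduced in all tasks, so its presence in the final model does not reveal which task brought it in. Each such predictor can encode a clause of a Boolean formula.

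\section{Discussion}\label{sec:disc}

Exact coverage after multi-task selection requires no description of the selection event and is available at every budget. The power of regular convex refinements is available with polynomially many reruns. The optimal power is attained in the limit, but not in polynomial time in general.

The results have limits. They assume Gaussian errors with known variances. The polynomial in Theorem~\ref{thm:power}(b) has high degree and has not been optimized, and we have not studied practical budgets numerically. The power guarantee for a single interval concerns its reference value, while the set in Corollary~\ref{cor:set} may be disconnected. Finally, the hardness result concerns worst-case designs and rare selection events. Whether optimal inference is feasible for typical random designs remains open.

\appendix
\section*{Appendix}

\section{Proofs for Section \ref{sec:select}}

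\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Stationarity of $(v,\Gamma-v)$ forces
\[
T=(v+9/\sqrt\Gamma,\ \Gamma-v+9/\sqrt\Gamma),\qquad T_1+T_2=\Gamma+18/\sqrt\Gamma\in(14,16).
\]
The successive totals in the algorithm are $f(1),f(f(1)),\dots$, where
\[
f(g)=\sum_k\big(T_k-\min\{\lambda_0,9/\sqrt g\}\big)_+
\]
is continuous and nondecreasing, and $f(\Gamma)=\Gamma$.

If $\max_kT_k\le10$, then $f(1)\le1$, since at most one $T_k$ exceeds $9$. All the totals are then at most $1$, so the limit is not $\Gamma$.

Suppose $\max_kT_k>10$. For $1\le s\le2$ we have $f(s^2)>10-9/s\ge s^2$. The convex function $s^2+18/s$ equals $13$ at $s=2$ and $T_1+T_2$ at $s=\sqrt\Gamma$. Hence $f(s^2)\ge T_1+T_2-18/s>s^2$ for $2\le s<\sqrt\Gamma$. The totals therefore increase to $\Gamma$, which proves the first claim.

On this event, conditioning on $\Gamma$ is equivalent to conditioning on $T_1+T_2$. Before truncation, $V=(\Gamma+T_1-T_2)/2$ is then Gaussian with fixed variance and mean $\{\Gamma+(1-\epsilon)(\beta_1-\beta_2)\}/2$. The ratio of the true normalizer to the claimed one is the probability of the stated set under this Gaussian law truncated to $(0,\Gamma)$. It is less than one, and it tends to one as $\beta_1-\beta_2\to\infty$. It is therefore not constant.
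\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
In this proof only, $\Sigma,L,P,\Delta,\mathcal C_1$ denote the matrices defined in PSSL's proof of their Theorem 3.2. Let $\Pi$ be the orthogonal projection, on the active coordinates, onto the span of the sign vectors of the individual predictors. Its diagonal entries are $1/d_j$.

The free magnitudes move the coefficients in the range of $I-\Pi$. Substitution in the definitions therefore gives
\[
\mathcal C_1'\Omega^{-1}\mathcal C_1=\frac{I}{v^2\sigma^2},\qquad
P'\Delta^{-1}P=\frac{I-\Pi}{v^2\sigma^2},\qquad
\Sigma^{-1}=\frac{I+\Pi/v^2}{\sigma^2},\qquad L=\frac\Sigma{\sigma^2}.
\]
The first term of their inverse information is $L^{-1}\Sigma L'^{-1}=\sigma^2(I+\Pi/v^2)$. The second term is positive semidefinite because the barrier function is convex.
\end{proof}

\section{Proofs for Section \ref{sec:exact}}

\subsection{Exactness}

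\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Before selection, $x\sim N(\theta,I)$, $W$ and $Y_\perp$ are independent, and $T-X'Y_\perp=cx+W$. Thus $Z\sim N(a\theta,I)$ and $R\sim N(b\theta,I)$. They are independent because $\Cov(cx+W,\,x-c'\Omega^{-1}W)=0$. Since $c'(\Omega+cc')^{-1}=b^2c'\Omega^{-1}$,
\[
a'Z+bR=b^2\{c'\Omega^{-1}(cx+W)+x-c'\Omega^{-1}W\}=x .
\]
Given $Y_\perp$, the selection event is $\{Z\in A\}$.
\end{proof}

We record some properties of the move. Translate so that $a\theta_0=0$. The proposal \eqref{eq:move} can be generated in two steps, using independent standard Gaussian vectors:
\begin{equation}\label{eq:two}
\zeta=\sqrt{1-u}\,Z+\sqrt u\,G_1,\qquad\widetilde Z=\sqrt{1-u}\,\zeta+\sqrt u\,G_2 .
\end{equation}
If $Z\sim N(0,I)$, then $Z$ and $\widetilde Z$ are independent and identically distributed given $\zeta$. Hence the kernel $\cK_u$ of the move with step $u$ is reversible for $\nu_{\theta_0}$. It is also positive semidefinite on $L^2(\nu_{\theta_0})$. Indeed, accepted moves contribute $\pi_{\theta_0}^{-1}\E\{\E[(f1_A)(Z)\mid\zeta]^2\}$ to $\langle f,\cK_uf\rangle$, and rejected moves contribute a nonnegative term.

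Put $\chi(\zeta)=\Prob(\widetilde Z\in A\mid\zeta)$ and $\bar f(\zeta)=\E[f(\widetilde Z)\mid\zeta,\widetilde Z\in A]$. The same conditional independence shows that the Dirichlet form $\cD_u(f)=\langle f,(I-\cK_u)f\rangle$ is
\begin{equation}\label{eq:dir}
\cD_u(f)=\E_{Z\sim\nu_{\theta_0}}\big[\chi(\zeta)\{f(Z)-\bar f(\zeta)\}^2\big].
\end{equation}
The full move has kernel $\cK=(\cK_h+\cK_1)/2$ and Dirichlet form $\cD=(\cD_h+\cD_1)/2$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Under $\theta_0$, reversibility implies that $\bZ$ is a stationary chain, whatever the value of $J$. Thus $\bZ$, $J$ and $R$ are independent. The rule generating $(J,\bZ)$ from $Z$ does not involve $\theta$. By Lemma~\ref{lem:reduce}, the density of $(\bZ,J,R)$ under $\theta$ relative to $\theta_0$ is therefore proportional to
\begin{equation}\label{eq:lr}
\exp\{(\theta-\theta_0)'(\xi_J+bR)\}=\exp\{(\theta-\theta_0)'x\}.
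\end{equation}
Given $\bZ$, it follows that $J$ has probabilities $w_i(\theta)$ and is independent of $R\sim N(b\theta,I)$.

Normalizing \eqref{eq:lr} gives $\ell$. This function is strongly concave, and differentiation gives the rest of (a). For $q=1$, $F(\theta)$ is the continuous conditional distribution function of $x$ evaluated at $x$, so it is uniform.

For monotonicity and length, fix $\bZ$ and the observed $x$. Let $x^*=\xi_{J^*}+b^2\theta+bG$ be a fresh draw from the conditional law, with $G\sim N(0,1)$ independent of $J^*$. Differentiation in the exponential family gives $-F'(\theta)=\Cov(x^*,1\{x^*>x\})$. Among events of probability $1-F(\theta)$, an upper tail of $x^*$ has the largest covariance with $x^*$. Comparison with the event $\{G>\Phi^{-1}(F(\theta))\}$ yields
\[
-F'(\theta)\ge b\,\phi\big(\Phi^{-1}(F(\theta))\big).
\]
Thus $\Phi^{-1}\circ F$ has derivative at most $-b$. This completes (b) and proves (c).

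Finally, $\{L>\theta_1\}=\{F(\theta_1)>1-\alpha\}$ is an upper tail event for $x$. Part (d) follows from \eqref{eq:lr} and the Neyman--Pearson lemma.
\end{proof}

\subsection{Power}

The idea is that a test which is valid given a cell is almost valid given the path. By Theorem~\ref{thm:exact}(d), it cannot then be much more powerful than ours. The next lemma makes this precise, using only a Poincar\'e inequality within cells. We write $\E_0$ and $\Var_0$ for moments under $\theta_0$.

\begin{lemma}\label{lem:compare}
Let $B\subseteq A$ be measurable, $\cH=\sigma(\cG,B)$ and $q_B=\nu_{\theta_0}(B\mid\cG)$. Suppose that $t\ge1$ and
\begin{equation}\label{eq:local}
\E_0[1_B\Var_0(f\mid\cH)]\le t\,\cD(f)\qquad\text{for all }f\in L^2(\nu_{\theta_0}).
\end{equation}
Then
\[
\Prob_\theta(L>\theta_0)\ge\Pow(\cG)-\E_\theta[1-1_Bq_B]-\frac2\alpha\sqrt{\frac{t(1+\kappa)}N}.
\]
\end{lemma}

\begin{proof}
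Let $\psi$ have level $\alpha$ given $\cG$, and put $\psi_1=\psi1_Bq_B$. Then $\E_0[\psi_1\mid\cH]\le\alpha$ and $\E_\theta\psi_1\ge\E_\theta\psi-\E_\theta[1-1_Bq_B]$. Define
\[
g(Z)=\E_0[\psi_1\mid Z]-\E_0[\psi_1\mid\cH],\qquad\bar g=\frac1N\sum_{i=1}^Ng(Z_i).
\]
We have $|g|\le1$, $\E_0[g\mid\cH]=0$, and $g=0$ outside $B$.

We first show that $\bar g$ concentrates. Take $f$ of norm one in $L^2(\nu_{\theta_0})$, and let $f_{\cH}=\E_0[f\mid\cH]$. By Cauchy--Schwarz and \eqref{eq:local},
\[
\langle g,f^2\rangle=\langle g,f^2-f_{\cH}^2\rangle
\le\|1_B(f-f_{\cH})\|\,\|f+f_{\cH}\|\le2\sqrt{t\cD(f)} .
\]
For $s>0$, the operator $\cK^{(s)}=e^{sg/2}\cK e^{sg/2}$ is positive semidefinite. By Jensen's inequality,
\[
\|\cK^{(s)}\|=\sup_{\|f\|=1}\frac{1-\cD(f)}{\langle e^{-sg},f^2\rangle}
\le\sup_{\|f\|=1}\exp\{s\langle g,f^2\rangle-\cD(f)\}\le e^{s^2t}.
\]
Hoeffding's lemma gives $\E_0e^{sg}\le e^{s^2/2}$. Therefore
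\[
\E_0e^{sN\bar g}=\big\langle e^{sg/2},(\cK^{(s)})^{N-1}e^{sg/2}\big\rangle\le e^{Ns^2t},
\qquad\E_0e^{sN\bar g_+}\le2e^{Ns^2t}.
\]
By data processing, the divergence between the laws of $\bZ$ under $\theta$ and $\theta_0$ is at most $\kappa$. The variational inequality for relative entropy gives $sN\E_\theta\bar g_+\le\kappa+\log2+Ns^2t$. Optimizing over $s$,
\[
\E_\theta\bar g_+\le2\sqrt{t(1+\kappa)/N}.
\]

Under $\theta_0$, the index $J$ is uniform given $\bZ$, so $\E_0[\psi_1\mid\bZ]\le\alpha+\bar g_+$. The test $\psi_2=\alpha\psi_1/(\alpha+\bar g_+)$ thus has level $\alpha$ given $\bZ$, and $\psi_2\ge\psi_1-\bar g_+/\alpha$. Theorem~\ref{thm:exact}(d) gives $\Prob_\theta(L>\theta_0)\ge\E_\theta\psi_2$. Taking the supremum over $\psi$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\cG$ be a convex refinement. Suppose that $B$ meets each cell in a convex set. Suppose also that, from each $z\in B$, the proposal with step $h$ leaves $A$ with probability at most $h/4$. Then \eqref{eq:local} holds with $t=8/h$.
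\end{lemma}

\begin{proof}
Work conditionally on $\cH$, on the event $B$, and use \eqref{eq:two} with $u=h$. The law of $Z$ is a Gaussian with identity covariance restricted to a convex subset of an affine subspace. By the inequality of \citet{BL}, it satisfies $\Var g(Z)\le\E\|\nabla g(Z)\|^2$ for smooth $g$.

For bounded $g$, let $\widehat g(z)=\E[g(\zeta)\mid Z=z]$. Gaussian differentiation gives $\nabla\widehat g(z)=\sqrt{(1-h)/h}\,\E[g(\zeta)G_1\mid Z=z]$. By Bessel's inequality,
\[
\Var\widehat g(Z)\le\frac{1-h}h\E\Var\{g(\zeta)\mid Z\}
=\frac{1-h}h\{\Var g(\zeta)-\Var\widehat g(Z)\}.
\]
So $g\mapsto\widehat g$ has squared norm at most $1-h$ on centered functions. Its adjoint has the same norm, which means that
\begin{equation}\label{eq:keep}
h\Var f(Z)\le\E\Var\{f(Z)\mid\zeta\}.
\end{equation}

By Markov's inequality, $\Prob\{\chi(\zeta)<1/2\mid Z\}\le h/2$. Bound the right side of \eqref{eq:keep} by predicting $f(Z)$ with $\bar f(\zeta)$ when $\chi(\zeta)\ge1/2$, and with $\E f(Z)$ otherwise. This gives
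\[
h\Var f(Z)\le2\E\big[\chi(\zeta)\{f(Z)-\bar f(\zeta)\}^2\big]+\tfrac h2\Var f(Z).
\]
Rearrange, average over the cells and apply \eqref{eq:dir}. The left side of \eqref{eq:local} is then at most $4\cD_h(f)/h\le8\cD(f)/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $H=\log(1/\pi_\theta)$ and $v=a(\theta-\theta_0)$. Since $\|a\|^2=1-b^2$, we have $\|v\|\le|\theta-\theta_0|$. Jensen's inequality, applied to the Gaussian moment generating function, gives $\E_\theta[v'(Z-a\theta)]\le\|v\|\sqrt{2H}$. Hence
\[
\kappa=\log\frac{\pi_{\theta_0}}{\pi_\theta}+\frac{\|v\|^2}2+\E_\theta[v'(Z-a\theta)]\le2H+\|v\|^2 .
\]

For (a), note that $\cD_1(f)=\pi_{\theta_0}\Var_0f$. Apply Lemma~\ref{lem:compare} with $\cG$ trivial, $B=A$ and $t=2/\pi_{\theta_0}$.

For (b), translate so that $a\theta_0=0$, and put $s=\delta/(d+D^2)$. Let $B$ be the union, over regular cells, of the convex sets
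\[
B_C=\{(1-s)z+sz_C:z\in C\}\cap\{z:\|z\|\le2/\sqrt s\}.
\]
We first bound the mass removed from a cell. Let $m$ be the Gaussian mean under either $\theta$ or $\theta_0$, so that $\|m\|\le D$ and $\|z_C-m\|\le D$. For $0<u<1$, convexity gives
\[
\|(1-u)z+uz_C-m\|^2\le(1-u)\|z-m\|^2+uD^2 .
\]
A change of variables in the affine hull of $C$ yields
\[
1\ge\Prob\{Z\in(1-u)C+uz_C\mid C\}
\ge(1-u)^de^{-uD^2/2}\,\E\big[e^{u\|Z-m\|^2/2}\mid C\big].
\]
At $u=s$, the probability is at least $1-s(d+D^2)=1-\delta$. Applying Jensen's inequality and letting $u\downarrow0$ gives $\E[\|Z-m\|^2\mid C]\le2d+D^2$. Thus $\E[\|Z\|^2\mid C]\le4(d+D^2)$, and $\Prob(\|Z\|>2/\sqrt s\mid C)\le\delta$.

It follows that $B_C$ has conditional probability at least $1-2\delta$ under both parameters. Consequently
\[
\E_\theta[1-1_Bq_B]\le\Prob_\theta\{\text{the cell is not regular}\}+4\delta .
\]

By regularity, $A$ contains the ball of radius $sr$ around each $z\in B$. The proposal with step $h$ moves $z$ by $-hz+\sqrt{h(2-h)}\,G$, and $h\|z\|\le sr/2$. Since $\E\|G\|^4\le3d^2$, it leaves $A$ with probability at most
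\[
\Prob\big(\sqrt{2h}\,\|G\|>sr/2\big)\le\frac{192h^2d^2}{(sr)^4}\le\frac h4 .
\]
Lemmas~\ref{lem:gap} and~\ref{lem:compare} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:set}]
The form of $\mathcal C$ is immediate from its definition. Coverage follows from Theorem~\ref{thm:exact}(b), applied at the references $\lceil\theta\rceil$ and $\lfloor\theta\rfloor$.

We have $\E_\theta|\mathcal C|=\int\Prob_\theta(t\in\mathcal C)\,dt$. For $\theta-w\le t<\theta-\Delta$,
\[
\Prob_\theta(t\in\mathcal C)\le\Prob_\theta(L_{\lceil t\rceil}\le\lceil t\rceil)\le\Prob_\theta(L^*\le t+\Delta)+e .
\]
This range contributes at most $\E_\theta(\theta-L^*)_++we$. The range $[\theta-\Delta,\theta]$ contributes at most $\Delta$. For $t<\theta-w$, Theorem~\ref{thm:exact}(d) and comparison with the splitting test give $\Prob_\theta(t\in\mathcal C)\le\Phi\{z_{1-\alpha}-b(\theta-t)\}$. The range $t>\theta$ is symmetric.
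\end{proof}

\section{Proof of the Hardness Result in Section \ref{sec:hard}}

We reduce from 3-SAT. Notation introduced in this section is local to it. After padding, the formula has $n$ variables and $n$ clauses, with $n$ large. All asymptotic statements are uniform over formulas. Set
\[
M=n^4,\qquad Q=M^3,\qquad\rho=M^{-12},\qquad\lambda=\lambda_0=M^{20}.
\]

\subsection{A Design That Evaluates a Formula}

There are four tasks, each with $p=2n+4$ observations and $p$ predictors. The predictors are \emph{inputs} $0,\dots,n$, two \emph{baselines} $r_1,r_2$, and $n+1$ \emph{detectors}. Inputs and baselines together are called \emph{sources}.

Define $m\in\R^{4p}$ as follows. In task 1, its entries are $\lambda+4M$ for inputs, $\lambda+Q^2$ for $r_1$ and $\lambda+4Q^2$ for $r_2$. In the other tasks, they are $\lambda-4M$ for every source. In every task, they are $\lambda(1-\rho M^{-4})$ for detectors. Write $z=T-m$, and let $z_i$ be the entry of $z$ for input $i$ in task 1.

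Assign to each detector four comparisons, one for each task. Each has the form $s(z_i-\tau)>0$ with $s=\pm1$ and $\tau\in\{0,\pm M\}$. The detector for a clause receives $z_0>M$ and its three literals, written as $z_i>0$ or $z_i<0$. The last detector receives two copies each of $z_0>M$ and $z_0<-M$. Every detector has a true comparison exactly when
\begin{equation}\label{eq:logic}
z_0>M,\quad\text{or}\quad z_0<-M\text{ and the signs of }z_1,\dots,z_n\text{ satisfy the formula.}
\end{equation}

The column of source $l$ is the coordinate vector $e_l$. If detector $j$ has the comparison $(i,s,\tau)$ in task $k$, its column in that task is
\[
e_j-\rho v_{jk},\qquad v_{jk}=s(e_i-c_1e_{r_1}-c_2e_{r_2}).
\]
Here $c_1,c_2=O(Q)$ are rational numbers, computable in polynomial time, with
\[
c_1+c_2=1,\qquad\Big|\frac{c_1}Q+\frac{c_2}{2Q}-(4M+\tau)^{-1/2}\Big|\le M^{-5}.
\]
The design is invertible. The symmetric matrix $\Delta=X'X-I$ has absolute row sums $O(n\rho Q)=O(nM^{-9})$.

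\begin{lemma}\label{lem:gadget}
Suppose $\|z\|_\infty\le2M$. From the second reweighted fit onward, the following hold.
\begin{enumerate}
\item[(i)] All source coefficients exceed $\lambda/3$.
\item[(ii)] A detector with no true comparison is zero in all tasks.
\item[(iii)] A detector with a comparison satisfying $s(z_i-\tau)\ge M^{-2}$ has coefficients exceeding $\lambda/3$ in all tasks.
\end{enumerate}
\end{lemma}

\begin{proof}
At each iteration, the unique solution is characterized by the fact that $\Theta$ is the soft thresholding of the scores $T-\Delta\Theta$ at the current weights. In particular, $\|\Theta\|_\infty\le2\lambda$. Every source therefore has score $\lambda\{1+O(nM^{-9})\}$. The entries of $\Delta$ between detectors are $O(\rho^2Q^2)$, so detector $j$ has score
\begin{equation}\label{eq:score}
\lambda+\rho\lambda\big\{v_{jk}'\Theta^{(k)}/\lambda-M^{-4}+O(M^{-5})\big\}
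\end{equation}
in task $k$.

\emph{Initial fit.} Set the detectors to zero and the sources to $(T-\lambda)_+$. Then $v_{jk}'\Theta^{(k)}/\lambda=O(Q^3/\lambda)$, and \eqref{eq:score} lies in $(0,\lambda)$. This is therefore the solution. Its totals are
\[
\Gamma_i=4M+z_i,\qquad\Gamma_{r_1}=Q^2+O(M),\qquad\Gamma_{r_2}=4Q^2+O(M).
\]

\emph{First reweighted fit.} The detectors keep the weight $\lambda$. In every task, source $l$ has coefficient $\lambda\{1-\Gamma_l^{-1/2}+O(nM^{-9})\}$. By the choice of $c_1$ and $c_2$,
\[
v_{jk}'\Theta^{(k)}/\lambda=s\big\{(4M+\tau)^{-1/2}-(4M+z_i)^{-1/2}\big\}+O(M^{-5}).
\]
If the comparison is false, the main term is nonpositive. Then \eqref{eq:score} lies in $(0,\lambda)$, and the detector coefficient is zero. If $s(z_i-\tau)\ge M^{-2}$, the main term is at least $M^{-2}/\{2(6M)^{3/2}\}$. Since $\rho\lambda=M^8$, the coefficient then exceeds $4$.

\emph{Later fits.} By induction, each source has total at least $\lambda$, weight at most $\sqrt\lambda$, and coefficients $\lambda\{1+O(nM^{-9})\}$. The entries of $v_{jk}$ sum to zero, so $v_{jk}'\Theta^{(k)}/\lambda=O(nM^{-6})$. Every detector score thus lies in $(0.9\lambda,\lambda)$. A detector that was zero in all tasks has weight $\lambda$ and stays zero. A detector with total at least $4$ has weight at most $\lambda/2$, so all four of its coefficients exceed $0.4\lambda$.
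\end{proof}

Let $\mathcal F$ be the event that every predictor is selected in every task. If signs are conditioned on, require also that all signs are positive. Lemma~\ref{lem:gadget} has two consequences when $\|z\|_\infty\le2M$, for either version of $\mathcal F$. First, $\mathcal F$ implies \eqref{eq:logic}. Second, $\mathcal F$ holds whenever \eqref{eq:logic} holds with margin $M^{-2}$. The selected model is correct because the design is invertible.

\subsection{The Testing Problem}

Fix a rational $\gamma\in(0,\delta/2]$, and let $e$ be the coordinate vector of input 0 in task 1. The target is the corresponding coefficient $e'(X'X)^{-1}X'\mu$. Let $P_\pm$ be the laws with $X'\mu=m\pm\gamma e$. The null value is the value of the target under $P_-$. It is rational, and it is smaller than the value under $P_+$.

Put $u=X'Y-m$, so that $u\sim N(\pm\gamma e,I+\Delta)$ and $z=u+W$. Write $u_0=e'u$ and let $u_{-0}$ collect the other coordinates. Since $X'\eta$ is proportional to $e$, conditioning on $Y_\perp$ is equivalent to conditioning on $u_{-0}$.

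Let $\widetilde P_\pm$ be the law of $(u,W)$ obtained by replacing $I+\Delta$ with $I$ and then conditioning on $z_0>M$. These laws do not depend on the formula.

\begin{lemma}\label{lem:tv}
In total variation distance:
\begin{enumerate}
\item[(i)] $P_+(\cdot\mid\mathcal F)$ is within $o(1)$ of $\widetilde P_+$;
\item[(ii)] if the formula is unsatisfiable, $P_-(\cdot\mid\mathcal F)$ is within $o(1)$ of $\widetilde P_-$;
\item[(iii)] $\widetilde P_+$ is within $\gamma$ of $\widetilde P_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the unconditioned laws, with either covariance and either sign. The event $\{z_0>M\}$ has probability $\exp\{-(1/4+o(1))M^2\}$. The complement of $\{\|u\|_\infty\le2M,\ \|z\|_\infty\le2M\}$ has probability at most $\exp\{-(1-o(1))M^2\}$, which is negligible in comparison. On this bounded set, replacing $I+\Delta$ with $I$ changes the log-density by $O(nM^2\|\Delta\|_{\rm op})=o(1)$. We may therefore calculate with covariance $I$, so that $z_0\sim N(\pm\gamma,2)$.

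Given $z_0>M$, the event $z_0<M+M^{-2}$ has probability $O(1/M)$. By Lemma~\ref{lem:gadget}, $\mathcal F$ thus agrees with $\{z_0>M\}$ up to a relatively negligible set and a set on which the second alternative in \eqref{eq:logic} holds. The latter is empty if the formula is unsatisfiable, which proves (ii). Under the positive sign, its relative probability is at most $\Prob(z_0<-M)/\Prob(z_0>M)\le e^{-\gamma M}$, which proves (i).

For (iii), vary the mean of $u_0$ from $-\gamma$ to $\gamma$. The conditioned laws form an exponential family with sufficient statistic $u_0$, whose variance is $\frac12+\frac14\Var(z_0\mid z_0>M)\le1$. Hence $\KL(\widetilde P_+\|\widetilde P_-)\le2\gamma^2$, and Pinsker's inequality applies.
\end{proof}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, the optimal test has power $1-o(1)$ under $P_+(\cdot\mid\mathcal F)$.
\end{lemma}

\begin{proof}
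Consider the test $\psi=1\{z_0>0,\ \|u_{-0}\|_\infty\le n\}$. By Lemma~\ref{lem:tv}(i), its power is $1-o(1)$. It remains to check its level given $\mathcal F$ and $u_{-0}$.

Work under $P_-$, conditional on any $u_{-0}$ with $\|u_{-0}\|_\infty\le n$. The coordinates of $z$ are independent Gaussians. The coordinate $z_0$ has mean $-\gamma+o(1)$ and variance $2+o(1)$. The other $O(n)$ coordinates have variance one and means in $[-n,n]$. Let $p_0$ be the probability that $z_0>M$. The event $\|z\|_\infty>2M$ has probability $o(p_0)$, so $\mathcal F\cap\{z_0>0\}$ has probability at most $2p_0$.

Fix a satisfying assignment. By Lemma~\ref{lem:gadget}, $\mathcal F$ occurs if $z_0\in[-2M,-M-M^{-2}]$ and each other coordinate lies in a prescribed one of $[1,2]$ and $[-2,-1]$, with the signs of $z_1,\dots,z_n$ following the assignment.

For $y\ge M$, the density of $z_0$ at $-y$ is at least $e^{\gamma M/2}$ times its density at $y$. The requirement on $z_0$ therefore has probability at least $(1-o(1))e^{\gamma M/2}p_0$. Each other requirement has probability at least $e^{-(n+2)^2/2}/\sqrt{2\pi}$. It follows that
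\[
P_-(z_0>0\mid\mathcal F,u_{-0})\le\exp\{-\gamma M/2+O(n^3)\}.
\]
Since $M=n^4$, this is at most $\alpha$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that a polynomial-time test satisfies (i) and (ii). Given a formula, construct the instance above and draw $(u,W)$ from $\widetilde P_+$. Run the test on $Y=(X')^{-1}(m+u)$ and $W$, stopping it at its polynomial time bound.

This simulation requires one univariate truncated Gaussian draw and $O(n)$ ordinary Gaussian draws. The polynomially many digits that the test can read can thus be generated in polynomial time, with total variation error $o(1)$.

If the formula is satisfiable, Lemma~\ref{lem:yes}, property (ii) and Lemma~\ref{lem:tv}(i) show that the test rejects with probability at least $\alpha+\delta-o(1)$. If it is unsatisfiable, property (i) and parts (ii) and (iii) of Lemma~\ref{lem:tv} show that it rejects with probability at most $\alpha+\delta/2+o(1)$. A constant number of independent repetitions therefore decides 3-SAT with bounded error, so $\mathrm{NP}\subseteq\mathrm{BPP}$.
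\end{proof}

\end{document}
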